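# A short, parameter-free proof of the cost-distance Steiner tree bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Steiner tree of length $C$, and let $D$ be the weighted sum of the root–sink distances in the underlying metric. We give a new rule for cutting $A$ into pieces that yields a cost-distance Steiner tree of cost at most $C+D+\sqrt{2CD}$ in deterministic linear time. The analysis consists of one averaging identity and one application of Cauchy–Schwarz. This proves the main theorem of Held and Spitzley, in the sharper form due to Foos, Held and Spitzley.

## 1. Introduction

An instance of the *uniform cost-distance Steiner tree problem* [6] consists of a root $r$ and a finite set $T$ of sinks, placed in a metric space $(M,c)$, together with weights $w\colon T\to\mathbb R_{\ge0}$. Distinct vertices may share a position. The task is to find a Steiner tree $A$ for $T\cup\{r\}$ that minimizes

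$$\operatorname{cost}(A)=\sum_{e\in E(A)}c(e)+\sum_{t\in T}w(t)\operatorname{dist}_A(r,t).$$

The first sum is the *length* of $A$ and the second is its *delay*. Put

$$D=\sum_{t\in T}w(t)\,c(r,t).$$

If $C^*$ is the minimum length of a Steiner tree, then $\mathrm{OPT}\ge C^*+D$. As in earlier work, arithmetic operations and evaluations of $c$ take constant time.

### Known results

Suppose that a Steiner tree of length $C\le\beta C^*$ can be computed in time $\Lambda$. Polynomial time is possible for $\beta=\ln4+\varepsilon$ [1, 8]. Khazraei and Held [5] obtained the approximation factor $1+\beta$ by cutting this tree and reconnecting the pieces to the root.

The main theorem of Held and Spitzley [3, Theorems 4.7 and 4.8] states that for every $\mu>0$ one can compute, in time $O(\Lambda+|T|)$, a tree of cost at most

$$(1+b\mu)\,C+\Bigl(1+\frac1\mu\Bigr)D, \tag{1}$$

where $b=\frac{1609\sqrt{1609}-42427}{34992}\approx0.632$. It also gives the resulting approximation factor

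$$\rho_b(\beta)=\beta+\frac{2b\beta}{\sqrt{4b\beta+(\beta-1)^2}+\beta-1}=\frac{1+\beta+\sqrt{4b\beta+(\beta-1)^2}}{2}, \tag{2}$$

which is below $2.15$ for $\beta$ close to $\ln 4$.

Foos, Held and Spitzley [2] achieved $b=\frac12$ in the same running time and with a simpler analysis. Their factor is below $2.05$, and equals $1+1/\sqrt2$ for $\beta=1$.

The best factors I know of are due to Perner [7]: $2.041$ in general and $1.698$ in the spanning case, where $\beta=1$. That algorithm returns the better of a "direct" tree and a tree built from a minimum-cost matching. The randomized rounding argument for the direct tree gives another proof of (1) with $b=\frac12$, in expectation. It is derandomized in polynomial time.

### What is new

We give a new algorithm and a simpler proof for the following statements.

**Theorem 1.** *Given any Steiner tree $A$ for $T\cup\{r\}$, of length $C$, one can compute deterministically in time $O(|V(A)|)$ a Steiner tree of cost at most*

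$$C+D+\sqrt{2CD}.$$

**Corollary 2.** *In time $O(\Lambda+|T|)$ one can compute a single tree that satisfies (1) for all $\mu>0$ and all $b\ge\frac12$. For each such $b$, its cost is at most $\rho_b(\beta)\cdot\mathrm{OPT}$.*

Corollary 2 contains the theorem of [3] in full, including its running time. The bounds themselves are those of [2], and we do not recover Perner's smaller factors. Our contribution is the cutting rule and the short analysis it allows. Section 4 compares this analysis with the earlier ones.

The cut-and-reconnect scheme and the weighted average over reconnection points come from [5]. The linear-time search for the best such point comes from [3]. Both are proved below, and the proofs use no cited result.

## 2. The algorithm

Root $A$ at $r$, and put $w(v)=0$ for $v\notin T$. Let $c_v$ be the length of the edge from $v$ to its parent, with $c_r=0$.

**Step 1 (cut).** Visit the vertices, children before parents. At $v$, compute

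$$W_v=w(v)+\sum_u W_u,\qquad F_v=w(v)\,c(r,v)+\sum_u\bigl(F_u-2W_u^2c_u\bigr), \tag{3}$$

where $u$ runs over the children still joined to $v$. If $v\ne r$ and

$$F_v<2W_v^2c_v,$$

delete the edge from $v$ to its parent, and call $v$ *detached*.

**Step 2 (reconnect).** In each component $B$ that does not contain $r$, choose a vertex $t$ minimizing

$$K_B(t)=c(r,t)+\sum_{s\in B}w(s)\bigl(c(r,t)+\operatorname{dist}_A(t,s)\bigr),$$

and add the edge $\{r,t\}$.

The output is a tree on $V(A)$. The quantity $K_B(t)$ is the length of the new edge plus the delay of the sinks in $B$.

It may help to read $F_v$ as fuel. Each sink $t$ sets out towards the root with $w(t)c(r,t)$ units of fuel. Sinks that meet travel on together and pool their fuel. A group of weight $W$ burns $2W^2$ units per unit of length, and we cut where it runs out.

## 3. Proofs

### Proof of Theorem 1

Let $B_v$ consist of $v$ and those of its descendants that are still connected to $v$ after Step 1. The components are $B_r$ and the sets $B_v$ with $v$ detached. Write $D(B)=\sum_{t\in B}w(t)c(r,t)$. Unrolling (3) gives

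$$W_v=\sum_{t\in B_v}w(t),\qquad F_v=D(B_v)-2\sum_{u\in B_v\setminus\{v\}}W_u^2c_u. \tag{4}$$

**Fuel.** The children $u$ in (3) are not detached, so every term in the formula for $F_v$ is nonnegative. Hence $F_v\ge0$ for all $v$. A detached vertex $v$ therefore satisfies $0\le F_v<2W_v^2c_v$, and in particular $W_v>0$. Define the distance travelled above $v$ by

$$\ell_v=\begin{cases}F_v/(2W_v^2)&\text{if $v$ is detached,}\\ c_v&\text{otherwise.}\end{cases}$$

Then $0\le\ell_v\le c_v$. By (4), the sum $2\sum_{u\in B_v}W_u^2\ell_u$ equals $D(B_v)$ if $v$ is detached, and equals $D(B_r)-F_r\le D(B_r)$ if $v=r$. Adding over the components gives

$$\sum_{u\in V(A)}\ell_u\le C,\qquad \sum_{u\in V(A)}W_u^2\ell_u\le\frac D2. \tag{5}$$

**Averaging.** Let $v$ be detached, and put $B=B_v$ and $W=W_v$. The edge above a vertex $u\in B\setminus\{v\}$ splits $B$ into parts of weights $W_u$ and $W-W_u$. Therefore

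$$\sum_{s,t\in B}w(s)w(t)\operatorname{dist}_A(t,s)=2\sum_{u\in B\setminus\{v\}}W_u(W-W_u)\,c_u .$$

The minimum of $K_B$ is at most its average with weights $w(t)/W$, so

$$\begin{aligned}
\min_{t\in B}K_B(t)
&\le \frac{D(B)}W+D(B)+\frac2W\sum_{u\in B\setminus\{v\}}W_u(W-W_u)\,c_u\\
&= D(B)+2\sum_{u\in B\setminus\{v\}}W_uc_u+\frac{F_v}W\\
&= D(B)+2\sum_{u\in B}W_u\ell_u .
\end{aligned} \tag{6}$$

The first equality is (4). The second uses $F_v/W=2W\ell_v$.

**Summing up.** The surviving edges of $A$ have length at most $C$. The delay of the root component is exactly $\sum_{u\in B_r}W_u\ell_u$. The new edges and all other delays are bounded by (6). By Cauchy–Schwarz and (5), the output has cost at most

$$C+D+2\sum_{u\in V(A)}W_u\ell_u\;\le\;C+D+2\sqrt{\sum_u\ell_u\cdot\sum_uW_u^2\ell_u}\;\le\;C+D+\sqrt{2CD}.$$

**Running time.** Step 1 is one pass over $A$. For Step 2, let $B=B_v$ and write

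$$K_B(t)=(1+W_v)\,c(r,t)+h(t),\qquad h(t)=\sum_{s\in B}w(s)\operatorname{dist}_A(t,s).$$

At the top vertex, $h(v)=\sum_{u\in B\setminus\{v\}}W_uc_u$. Moving from a vertex to its child $u\in B$ changes $h$ by $(W_v-2W_u)c_u$, because weight $W_u$ comes closer by $c_u$ and weight $W_v-W_u$ moves away by $c_u$. So all values of $K_B$ are found in time $O(|B|)$. ∎

### Proof of Corollary 2

Apply Theorem 1 to a Steiner tree of length $C\le\beta C^*$ computed in time $\Lambda$. Such a tree has $O(\Lambda+|T|)$ vertices, which gives the running time. For every $\mu>0$, the AM–GM inequality gives

$$\sqrt{2CD}\le\frac\mu2\,C+\frac1\mu\,D,$$

so (1) holds for all $b\ge\frac12$.

By (2), the number $\rho=\rho_b(\beta)>1$ satisfies $(\rho-1)(\rho-\beta)=b\beta$. Take $\mu=1/(\rho-1)$. Then $1+1/\mu=\rho$ and $(1+b\mu)\beta=\rho$. Hence (1) is at most $\rho\,(C^*+D)\le\rho\cdot\mathrm{OPT}$. ∎

## 4. Comparison with earlier proofs

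The difficulty in [2, 3, 5] lies in the first line of (6). The term $D(B)/W$ is large for light components, while the last term is large for heavy ones. Those papers balance the two by comparing $W$ with a threshold $\mu$.

The second line of (6) shows that this comparison is unnecessary. The terms involving $W$ combine into the single term $F_v/W$. Extending the component upwards by a length $\ell$ lowers its numerator by $2W^2\ell$, and we cut where the numerator reaches zero. The weight of a component then never has to be bounded.

This removes the following steps from the earlier proofs.

- **Held and Spitzley [3]** cut a binary version of $A$ at weight $\mu$, then split each piece again into up to three parts. They need a nested case analysis, the maximization of three auxiliary functions, and a separate procedure for the root component.

- **Foos, Held and Spitzley [2]** cut a binary version of $A$ as soon as the averaged cost of a piece fits a budget depending on $\mu$. They must then prove that the uncut subtrees have weight at most $\mu$, which rests on inequalities for two rational functions of three variables. A further lemma handles the root component.

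- **Perner [7]** rounds the weights to multiples of $\mu$, using a random offset along a depth-first order. The argument bounds the expected rounding error below each edge, transports the original weights to the rounded ones along the tree, and passes to a shortest-path tree. A deterministic guarantee requires an additional enumeration of the relevant offsets.

The present algorithm has no parameter and no randomness. It runs on the given tree without preprocessing and leaves the root component as it is. Zero weights, zero lengths, and the cases $C=0$ and $D=0$ need no separate treatment.

**Remark 1.** The constant $\sqrt2$ in Theorem 1 is best possible. A bound $C+D+\kappa\sqrt{CD}$ would imply $\mathrm{OPT}\le(1+\kappa/2)(C^*+D)$. Foos, Held and Spitzley [2] show that the supremum of $\mathrm{OPT}/(C^*+D)$ over all instances is $1+1/\sqrt2$, so $\kappa\ge\sqrt2$.

**Remark 2.** The recurrence for $F_v$ has the same form as the "strong pruning" rule for prize-collecting Steiner trees [4]. Here the prizes are $w(v)c(r,v)$, and the edge charges $2W_v^2c_v$ depend on the earlier cuts.
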